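\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sss}{\mathbb{S}}
\newcommand{\Hf}{\mathcal{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharing pizza one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $n$-dimensional Pizza Theorem of Ehrenborg, Morel and Readdy. Let $\Hf$ be a Coxeter arrangement whose group $W$ contains $-\id$, and translate $\Hf$ to a point $a$. We show that an orbit of $W$ that avoids the cuts and the convex hull of $Wa$ has as many points in positive chambers as in negative ones. Hence the alternating sum of the volumes of the slices of a $W$-stable pizza does not depend on its shape, and we may take the pizza to be a ball. For the ball, one integral in polar coordinates gives the result, together with the theorem of the same authors on balls cut by arbitrary Coxeter arrangements.
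\end{abstract}

\maketitle

\section{Introduction}

Two people cut a round pizza along $2k$ equally spaced lines, $k \geq 2$, and take alternate slices. Wherever in the pizza the lines meet, the two shares have the same area. This is the Pizza Theorem, posed for four lines by Upton~\cite{Upton} and proved by Goldberg~\cite{Goldberg}. Dissection proofs are due to Carter and Wagon~\cite{CW} and to Frederickson~\cite{Frederickson}, and Mabry and Deiermann~\cite{MD} settled the case of an odd number of lines.

Ehrenborg, Morel and Readdy~\cite{EMR} replaced the lines by a Coxeter arrangement $\Hf$ in an inner product space $V$ of dimension $n \geq 1$. Give each chamber $T$ the sign $(-1)^{T}$ determined by the parity of the number of hyperplanes between $T$ and a base chamber $T_{0}$. Their \emph{pizza quantity} is
\[
P(\Hf,K) = \sum_{T} (-1)^{T} \cdot \Vol(K \cap T).
\]
Write $W$ for the Coxeter group of $\Hf$, and call a set \emph{stable} if $W$ preserves it. The two main results of~\cite{EMR} are as follows. The first concerns the closed ball $\Ball(a,R)$ with center $a$ and radius $R$.

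\begin{theorem}[{\cite[Theorem~1.1]{EMR}}]
\label{theorem_ball}
Let $\Hf$ be a Coxeter arrangement with $N$ hyperplanes, and let $R \geq \|a\|$.
\begin{itemize}
\item[(i)] If $N > n$ and $N \equiv n \bmod 2$ then $P(\Hf,\Ball(a,R)) = 0$.
\item[(ii)] If $N > n$ and $a$ is fixed then $P(\Hf,\Ball(a,R))$ tends to $0$ as $R \longrightarrow +\infty$.
\item[(iii)] If $N = n$ then $P(\Hf,\Ball(a,R))$ does not depend on $R$.
\end{itemize}
\end{theorem}

The second is the $n$-dimensional Pizza Theorem, which we state in its general form for measurable sets.

\begin{theorem}[{\cite[Theorems~1.2 and~6.9]{EMR}}]
\label{theorem_pizza}
Let $\Hf$ be a Coxeter arrangement with $-\id \in W$, and let $a \in V$. Let $K$ be a stable measurable set of finite volume that contains the convex hull $\conv(Wa)$; for instance, $K$ may be any stable convex body with $0 \in K+a$. Then
\[
P(\Hf,K+a) =
\begin{cases}
2^{n} \cdot a_{1} \cdots a_{n} & \text{if $\Hf$ has type $A_{1}^{n}$,} \\
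0 & \text{otherwise.}
\end{cases}
\]
In type $A_{1}^{n}$ the $a_{i}$ are the coordinates of $a$ in the orthonormal basis that spans the cone $T_{0}$.
\end{theorem}

We know of two earlier proofs of Theorem~\ref{theorem_pizza}. The one in~\cite{EMR} differentiates the pizza quantity by means of the divergence theorem. It iterates the resulting formula along even restriction sequences, and so expresses $P(\Hf,K+a)$ as a polynomial in $a$. The one in~\cite{EMR2} expands the pizza quantity over Herb's $2$-structures, then uses planar dissections and a refinement of the Bolyai--Gerwien theorem; it also covers all intrinsic volumes. Brailov~\cite{Brailov} independently treated the ball in type $B_{n}$, and Ehrenborg~\cite{Ehrenborg} derived some cases of Theorem~\ref{theorem_ball} from $2$-structures.

Our proof counts points before it measures volumes. It rests on the following finite statement.

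\begin{theorem}
\label{theorem_points}
Let $\Hf$ be a Coxeter arrangement with $-\id \in W$. Let $C$ be an open convex stable set and let $S$ be a finite stable set disjoint from $C$. If $a \in C$ and no point of $S-a$ lies on a hyperplane of $\Hf$, then $S-a$ has equally many points in the positive and in the negative chambers.
\end{theorem}

The reason is easy to describe. Slide the common point $a$ of the cuts inside $C$. When a cut passes over points of $S$, all of these points change owner. By induction on the dimension each person owned half of them, so the two totals stay the same. Reflecting $a$ exchanges the totals, so they are equal.

Theorem~\ref{theorem_points} has no exceptional type, and its induction carries no formula, integral or orientation sign from one dimension to the next. It shows at once that $P(\Hf,K+a)$ is independent of $K$. Theorem~\ref{theorem_pizza} thereby reduces to Theorem~\ref{theorem_ball}, which we prove without induction. The only fact about reflection groups that we quote is the textbook description of the stabilizer of a vector.

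Several ingredients come from earlier work. The passage to the roots orthogonal to a given root, in Lemmas~\ref{lemma_sign} and~\ref{lemma_restriction}, is the Coxeter case of the even restricted arrangement; compare~\cite[Proposition~3.2, Lemma~3.3 and the proof of Corollary~4.7]{EMR}. A similar wall-crossing recursion governs discrete series constants~\cite{GKM}. The use of skew polynomials of low degree is also taken from~\cite{EMR}, and pairing opposite rays in polar coordinates is the classical method in the plane; see~\cite{MD}. For dihedral arrangements, the cancellation outside $\conv(Wa)$ is obtained by an explicit dissection in~\cite[Section~3]{EMR2}. What we add is the direct proof of this cancellation in all dimensions, orbit by orbit, and the resulting reduction to a single integral.

Section~\ref{section_initial} fixes notation and proves two lemmas on reflections. We prove Theorem~\ref{theorem_points} in Section~\ref{section_points}, Theorem~\ref{theorem_ball} in Section~\ref{section_ball} and Theorem~\ref{theorem_pizza} in Section~\ref{section_evaluating}. Section~\ref{section_concluding} contains further consequences and open questions.

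\section{Initial remarks and definitions}
\label{section_initial}

For a unit vector $e$, let $H_{e} = e^{\perp}$ and let $s_{e}$ be the orthogonal reflection in $H_{e}$. Write $\Hf = \{H_{e} : e \in E\}$, where the finite set $E$ consists of the unit normals pointing toward $T_{0}$. To say that $\Hf$ is a \emph{Coxeter arrangement} means that the reflections $s_{e}$, $e \in E$, permute $\Hf$ and generate a finite group $W$. Put
\[
J(x) = \prod_{e \in E} (e,x)
\qquad \text{and} \qquad
\sigma(x) = \sgn J(x).
\]
The function $\sigma$ equals $(-1)^{T}$ on the chamber $T$, so
\[
P(\Hf,K) = \int_{K} \sigma(x) \, dx .
\]
For $e \in E$ let $E_{e} = E \cap H_{e}$, and define $J_{e}$ and $\sigma_{e}$ in the same way with $E_{e}$ in place of $E$.

\begin{lemma}
\label{lemma_sign}
Let $e \in E$.
\begin{itemize}
\item[(i)] We have $\sigma(s_{e}x) = -\sigma(x)$ for all $x \in V$.
\item[(ii)] There is a constant $\epsilon = \pm 1$ with the following property. If $y \in H_{e}$ lies on no other hyperplane of $\Hf$, then $\sigma(y \pm te) = \pm\epsilon \cdot \sigma_{e}(y)$ for all small $t > 0$.
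\end{itemize}
\end{lemma}
\begin{proof}
The reflection $s_{e}$ preserves $H_{e}$ and the hyperplanes $H_{f}$ with $f \in E_{e}$, and it exchanges the other hyperplanes of $\Hf$ in pairs. Let $F \subseteq E$ index one hyperplane from each pair. Then for some $\epsilon = \pm 1$ we have
\[
J(x) = \epsilon \cdot (e,x) \cdot J_{e}(x) \cdot \prod_{f \in F} (f,x)(f,s_{e}x).
\]
Replacing $x$ by $s_{e}x$ negates $(e,x)$ and changes neither $J_{e}(x)$ nor the last product. This gives~(i). At the point $y$ the last product is a nonzero square and $J_{e}$ is nonzero, which gives~(ii).
\end{proof}

We use the following standard fact, found in~\cite[Theorem~1.12(c)]{Humphreys}: \emph{the stabilizer in $W$ of a vector $v$ is generated by the reflections $s_{f}$, $f \in E$, that fix $v$.}

\begin{lemma}
\label{lemma_restriction}
For $e \in E$, the set $E_{e}$ defines a Coxeter arrangement $\Hf_{e}$ in the space $H_{e}$. Its Coxeter group is the stabilizer $W_{e}$ of $e$, acting on $H_{e}$. If $-\id \in W$ then this group contains $-\id_{H_{e}}$.
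\end{lemma}
\begin{proof}
By the quoted fact, $W_{e}$ is generated by the $s_{f}$ with $f \in E_{e}$. It preserves both $E \cup (-E)$ and $H_{e}$, so it permutes $\Hf_{e}$. If $-\id \in W$ then $-s_{e}$ is an element of $W$ that fixes $e$ and negates $H_{e}$.
\end{proof}

\section{Sharing a finite set}
\label{section_points}

\begin{proof}[Proof of Theorem~\ref{theorem_points}]
Call the finitely many affine hyperplanes $x + H_{e}$, for $x \in S$ and $e \in E$, the \emph{walls}. For $a \in C$ on no wall, set
\[
D(a) = \sum_{x \in S} \sigma(x-a).
\]
We show that $D(a) = 0$ by induction on $n$, starting from $n = 0$. In that case $V = \{a\} = C$, so $S$ is empty.

Let $n \geq 1$. The function $D$ is locally constant off the walls. Suppose that $b \in C$ lies on exactly one wall, say $M = b + H_{e}$. If $x \in S$ is not in $M$ then $x-b$ lies on no hyperplane of $\Hf$. If $x \in S \cap M$ then $x-b$ lies on $H_{e}$ and on no other. By Lemma~\ref{lemma_sign}(ii), for small $t > 0$ we have
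\begin{equation}
\label{equation_jump}
D(b-te) - D(b+te) = 2\epsilon \cdot \sum_{x \in S \cap M} \sigma_{e}(x-b).
\end{equation}
The group $W_{e}$ preserves $M$. The orthogonal projection $\pi : M \longrightarrow H_{e}$ is a translation and commutes with $W_{e}$. Hence the finite set $\pi(S \cap M)$ and the open convex set $\pi(C \cap M)$ are disjoint $W_{e}$-stable subsets of $H_{e}$. The second contains $\pi(b)$, and for $x \in S \cap M$ the vector $\pi(x) - \pi(b) = x-b$ lies on no hyperplane of $\Hf_{e}$. By Lemma~\ref{lemma_restriction} the induction hypothesis applies to $\Hf_{e}$, and it says that the sum in~\eqref{equation_jump} is zero.

Now take two points of $C$ off the walls. After a small perturbation of one of them, the segment joining them meets the walls one at a time. This segment lies in $C$, so $D$ has the same value at both ends. Thus $D$ is constant. Since $-\id \in W$, the set $E$ is nonempty. For $e \in E$, Lemma~\ref{lemma_sign}(i) and the stability of $S$ and $C$ give $D(s_{e}a) = -D(a)$. The constant is therefore $0$.
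\end{proof}

\begin{corollary}
\label{corollary_outside}
Suppose that $-\id \in W$. If $L$ is a stable measurable set of finite volume that is disjoint from $Q = \conv(Wa)$, then $P(\Hf,L+a) = 0$.
\end{corollary}
\begin{proof}
As $L$ is stable, we have
\[
P(\Hf,L+a) = \int_{L} \sigma(x+a) \, dx
= \frac{1}{|W|} \int_{L} \: \sum_{w \in W} \sigma(wx+a) \, dx .
\]
For almost every $x \in L$, the points $wx$ are distinct and no point $wx+a$ lies on a hyperplane of $\Hf$. For such an $x$ the last integrand vanishes, by Theorem~\ref{theorem_points} applied to the orbit $S = Wx$, the set $C = \{y : \dist(y,Q) < \dist(x,Q)\}$ and the point $-a \in Q \subseteq C$.
\end{proof}

\section{The case of the ball}
\label{section_ball}

In this section $\Hf$ is any Coxeter arrangement, with $N$ hyperplanes. Let $\Sss$ be the unit sphere of $V$ with its surface measure $du$, which is counting measure when $n = 1$. For $k \geq 0$ define
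\[
m_{k}(a) = \int_{\Sss} \sigma(u) \cdot (a,u)^{k} \, du .
\]

\begin{lemma}
\label{lemma_moments}
If $k < N$ then $m_{k} = 0$.
\end{lemma}
\begin{proof}
The function $m_{k}$ is a polynomial of degree at most $k$. By Lemma~\ref{lemma_sign}(i) it satisfies $m_{k}(s_{e}a) = -m_{k}(a)$, so it vanishes on every $H_{e}$. It is therefore divisible by $J$, which has degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_ball}]
Put $c = \sqrt{R^{2} - \|a\|^{2}}$, and for $u \in \Sss$ write $t = (a,u)$. For $r \geq 0$ the point $ru$ lies in $\Ball(a,R)$ exactly when $r^{2} - 2tr \leq c^{2}$, that is, when $r \leq t + \sqrt{t^{2}+c^{2}}$. In polar coordinates about the origin we obtain
\begin{equation}
\label{equation_polar}
P(\Hf,\Ball(a,R)) = \frac{1}{n} \int_{\Sss} \sigma(u) \cdot \left(t + \sqrt{t^{2}+c^{2}}\right)^{n} du .
\end{equation}

Suppose that $N \geq n$ and $N \equiv n \bmod 2$. Then $\sigma(-u) = (-1)^{n}\sigma(u)$, so averaging over $u$ and $-u$ replaces the $n$th power in~\eqref{equation_polar} by
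\[
\frac{\left(t + \sqrt{t^{2}+c^{2}}\right)^{n} + \left(t - \sqrt{t^{2}+c^{2}}\right)^{n}}{2}
= \sum_{j \geq 0} \binom{n}{2j} \cdot t^{n-2j} \cdot (t^{2}+c^{2})^{j} .
\]
This is a polynomial in $t$ with leading term $2^{n-1}t^{n}$. By Lemma~\ref{lemma_moments} the lower terms contribute nothing, and hence
\[
P(\Hf,\Ball(a,R)) = \frac{2^{n-1}}{n} \cdot m_{n}(a).
\]
The right-hand side does not involve $R$, and it is zero when $N > n$. This proves (i) and~(iii).

For (ii), write the $n$th power in~\eqref{equation_polar} as $c^{n}\phi(t/c)$, where $\phi(z) = (z + \sqrt{1+z^{2}})^{n}$ is smooth. By Taylor's theorem this is a polynomial in $t$ of degree less than $N$ plus an error $O(c^{n-N})$ as $c \longrightarrow +\infty$, uniformly for $|t| \leq \|a\|$. The polynomial again contributes nothing, so $P(\Hf,\Ball(a,R)) = O(R^{n-N})$.
\end{proof}

\section{Evaluating the pizza quantity}
\label{section_evaluating}

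\begin{proof}[Proof of Theorem~\ref{theorem_pizza}]
Let $Q = \conv(Wa)$. A stable convex body with $0 \in K+a$ contains $-a$, hence $a$, hence $Q$. So it is enough to treat the measurable case.

Let $K$ and $K'$ be two stable measurable sets of finite volume containing $Q$. Corollary~\ref{corollary_outside} applies to $K \setminus K'$ and to $K' \setminus K$, and gives
\[
P(\Hf,K+a) = P(\Hf,K'+a).
\]
We are thus free to choose $K'$.

If $\Hf$ has type $A_{1}^{n}$, choose $K' = Q = \prod_{i} [-|a_{i}|,|a_{i}|]$. Then
\[
P(\Hf,K'+a) = \prod_{i=1}^{n} \int_{a_{i}-|a_{i}|}^{a_{i}+|a_{i}|} \sgn(x) \, dx = 2^{n} \cdot a_{1} \cdots a_{n}.
\]

Otherwise choose $K' = \Ball(0,\|a\|)$. By Theorem~\ref{theorem_ball}(i) it remains to check that $N = |\Hf|$ satisfies $N \equiv n \bmod 2$ and $N > n$. Lemma~\ref{lemma_sign}(i) gives $\sigma(wx) = \det(w) \cdot \sigma(x)$ for $w \in W$, and $w = -\id$ yields $(-1)^{N} = (-1)^{n}$. The group $W$ fixes $E^{\perp}$ pointwise and contains $-\id$, so $E$ spans $V$ and $N \geq n$. If $N = n$ then $E$ is a basis. For distinct $e,f \in E$ the vector $s_{e}f = f - 2(e,f)e$ lies in $E \cup (-E)$, which forces $(e,f) = 0$. This is the type $A_{1}^{n}$ that we have excluded.
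\end{proof}

\section{Concluding remarks}
\label{section_concluding}

\begin{remark}
The proof of Corollary~\ref{corollary_outside} applies to any finite $W$-invariant Borel measure $\mu$ for which $Q$ and the hyperplanes $H_{e} - a$ are null sets. It shows that $\int \sigma(x+a) \, d\mu(x) = 0$. Taking the surface measure of a stable convex body with $a$ in its interior, we find that the crust is shared equally whenever $-\id \in W$; compare~\cite[Section~3]{EMR2}.
\end{remark}

\begin{remark}
Section~\ref{section_ball} also yields the extension of Theorem~\ref{theorem_ball} given in~\cite[Theorem~7.6]{EMR}. There $\Hf$ is any central arrangement with $|\Hf| \equiv n \bmod 2$, the pizza is a translate of an ellipsoid $\{q \leq R^{2}\}$ and contains the origin, and $\Hf$ has a Coxeter subarrangement $\Hf'$ whose group preserves $\Hf$ and the quadratic form $q$. Use the inner product defined by $q$, which multiplies all volumes by a constant. The proof of Lemma~\ref{lemma_sign}(i) applies to the reflections of $\Hf'$, so each $m_{k}$ is divisible by the defining polynomial of $\Hf'$. The pizza quantity is therefore zero if $|\Hf'| > n$, and a multiple of that polynomial independent of $R$ if $|\Hf'| = n$. We do not address the results of~\cite{EMR} on general even arrangements.
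\end{remark}

The hypothesis $-\id \in W$ cannot be dropped from Theorem~\ref{theorem_points} or Corollary~\ref{corollary_outside}. For three equally spaced lines and a center $a$ on none of them, the pizza quantity of the disc is nonzero~\cite{MD}, yet it tends to $0$ as the radius grows. So some annulus is shared unequally. When $N > n$ and $N - n$ is odd, the sign of the pizza quantity of the ball is the subject of conjectures in~\cite{EMR} and~\cite{Ehrenborg}. Can this sign be read off from the integral~\eqref{equation_polar}?

Finally, Theorem~\ref{theorem_points} asserts that two finite sets have the same size. Is there a direct bijection between the points of an orbit that the two people receive?

\end{document}
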